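\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of the comparison theorem for\\ non-conservative particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider interacting particle systems with multiple arrivals, departures and jumps, where a batch of individuals may change its size during a jump. Gouet, L\'opez and Sanz proved that two such systems are stochastically ordered if and only if their rates satisfy certain local inequalities, and if and only if they admit an order-preserving Markovian coupling. We give a short proof of this theorem in its full generality.

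The coupling comes from one elementary augmenting-path lemma, applied twice. We first find partners for the dangerous changes of the upper process, and then augment this assignment to serve the dangerous changes of the lower process. The only structural fact used is that a change raises at most one site and lowers at most one site. No flow problems for pairs of sites are needed, and arrivals, departures and jumps are never treated separately.
\end{abstract}

\section{Introduction}

Much of what is known about the long-time behaviour of interacting particle systems (IPS) is obtained by comparing one process with another in the stochastic order; see \cite{Lig}. A usable criterion for such a comparison should involve only the transition rates near a given site. For Markov chains on countable spaces a criterion in terms of the rates is due to Massey \cite{Mas}, and for spin systems there is Theorem III.1.5 of \cite{Lig}. Larger sets of local states, and transitions affecting two sites, were studied in \cite{FF97} and \cite{DLS04}. Gobron and Saada \cite{GS} characterised attractiveness for conservative systems in which several individuals jump together, and Borrello \cite{Bor} added births and deaths to their model.

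A companion question is whether two ordered processes can be realised by an order-preserving Markovian coupling (OMC). An order-preserving coupling always exists \cite{KKO}, but the Markov property is an additional requirement. It can be met for countable chains \cite{LMS}, for systems which update one site at a time \cite{LS} and for general exclusion processes \cite{GS23}.

Gouet, L\'opez and Sanz \cite{GLS} settled both questions for systems with arrivals, departures and non-conservative jumps, in which $k$ individuals leave a site and $l$ individuals reach another. The hard part of their theorem is the construction of the OMC. They pose a network flow problem at each site, as in \cite{LS,DLS04}. Since the problems at neighbouring sites overlap, they pose a further problem for each pair of neighbours and prove it feasible through four auxiliary problems. This requires a fine classification of the changes and leads to a generator with nine groups of terms. We know of no other proof.

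Our aim is to prove the same theorem by a much shorter route. Call a change of one process \emph{dangerous} if it would break the order when performed alone. A dangerous change of the upper process lowers some site, and any partner for it must lower that same site. Hence, if changes are grouped by the site they \emph{lower}, the problems of finding partners for the upper process do not overlap. Likewise, if changes are grouped by the site they \emph{raise}, the problems for the lower process do not overlap. We solve the first family of problems and use the result as the starting point for the second. An augmentation never reduces the amount of a change that is already matched, so the second pass does not undo the first.

The theorem, the test functions in its necessity part and the idea of obtaining the rates from flows are taken from \cite{GLS} and its predecessors \cite{LS,DLS04}. Our combinatorial tool, Lemma \ref{lem:aug}, is a weighted form of Hall's theorem \cite{Hall}, proved by the augmenting paths of Ford and Fulkerson \cite{FF}. Covering prescribed vertices on both sides of a bipartite graph, one side after the other, is the idea of the Mendelsohn--Dulmage theorem \cite{MD}. What is new here is the grouping of the changes, which lets this classical argument run at all sites at once and produce local rates. No result of \cite{GLS} is used.

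The rest of this section fixes the setting. Section \ref{sec:main} states the theorem and proves its two easy implications. The flow is built in Section \ref{sec:flow} and turned into a coupling in Section \ref{sec:coupling}. Section \ref{sec:example} runs the construction on a small example.

\subsection{Notation and preliminaries}

The state space is $\Omega=W^{\cS}$, with $\cS\subseteq\ZZ^d$ and $W\subseteq\NN\cup\{0\}$, possibly infinite. The set $\cS$ carries a symmetric neighbour relation $\sim$, and we put $\cV(x)=\{x\}\cup\{y:y\sim x\}$. Let $e_x$ be the unit vector at $x$. A \emph{change} is a vector of one of the forms
\[
ke_x,\qquad -ke_x,\qquad le_y-ke_x\qquad (k,l\in\NN,\ y\sim x),
\]
and we write $\zeta_a=\zeta+a$ for the result of applying the change $a$ to $\zeta$. Let $C$ be the set of all changes, and let
\[
C_+^x=\{a\in C:a(x)>0\},\qquad C_-^x=\{a\in C:a(x)<0\},\qquad C^x=C_+^x\cup C_-^x
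\]
be the sets of those which raise, lower and modify $x$, respectively. The sets $C_+^x$, $x\in\cS$, are pairwise disjoint, and so are the sets $C_-^x$.

We compare two IPS, $(\eta_t)$ and $(\xi_t)$, with semigroups $\cT_1,\cT_2$ and generators
\begin{equation}\label{eq:gen}
\cL_ih(\zeta)=\sum_{a\in C}c_a^i(\zeta)\big(h(\zeta_a)-h(\zeta)\big),\qquad i=1,2,
\end{equation}
where $c_a^i(\zeta)\ge0$, and $c_a^i(\zeta)=0$ if $\zeta_a\notin\Omega$. The standing assumptions are those of \cite[Section 1.2]{GLS}. There are sets $\cU(x)\supseteq\cV(x)$, of uniformly bounded cardinality, such that the rates $c_a^i(\zeta)$, $a\in C^x$, depend only on the restriction of $\zeta$ to $\cU(x)$. Moreover,
\begin{equation}\label{eq:bound}
\sup_{i,x,\zeta}\ \sum_{a\in C^x}c_a^i(\zeta)<\infty .
\end{equation}

\subsection{Existence of the processes}\label{sec:exist}

We recall the standard facts which lead from rates to processes, in a form that also covers the coupling. Let $X$ be $W$ or $W\times W$. Consider an operator $\cL h(\zeta)=\sum_m r_m(\zeta)(h(\zeta+m)-h(\zeta))$ on $X^{\cS}$, where $m$ runs over a countable family of finitely supported vectors, called moves, and $r_m(\zeta)=0$ if $\zeta+m\notin X^{\cS}$. We call $\cL$ \emph{local} if there are constants $K,M$ and sets $N(x)$ of at most $K$ sites with the following property: the moves modifying $x$ are supported in $N(x)$, their rates depend only on the configuration in $N(x)$, and their total rate is at most $M$. Thus $\cL_1$ and $\cL_2$ are local. A function is \emph{local} if it is bounded and depends on finitely many sites.

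A local operator generates a Markov process, by the graphical construction of Harris \cite{Har}; see also \cite[Theorem 2.1]{Pen}. Assign each move to one of the sites it modifies and give each site a Poisson clock of rate $M$. When a clock rings, perform the move $m$ assigned to that site with probability $r_m/M$, and otherwise do nothing. A site is affected by at most $K$ clocks, and each ring consults at most $K$ sites. The backward exploration from a space-time point is therefore dominated by a non-explosive branching process, so the construction is well defined.

The semigroup satisfies $\cT(t)h=h+\int_0^t\cT(s)\cL h\,ds$ for local $h$, and consequently
\begin{equation}\label{eq:series}
\cT(t)h=\sum_{k\ge0}\frac{t^k}{k!}\,\cL^kh,\qquad 0\le t<\frac1{2KM}.
\end{equation}
Indeed, if $h$ depends on $n$ sites, then $\cL h$ is a sum of $n$ functions, each bounded by $2M\|h\|_\infty$ and depending on at most $n+K$ sites. Hence $\|\cL^kh\|_\infty\le(2M)^k\|h\|_\infty\prod_{j<k}(n+jK)$. The remainder after $k$ iterations of the integral identity is at most $t^k\|\cL^kh\|_\infty/k!$, which tends to $0$. In particular, $\cL$ determines the semigroup.

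\subsection{Stochastic ordering}

Configurations are ordered site by site, and we set $\Delta=\{(\eta,\xi)\in\Omega\times\Omega:\eta\le\xi\}$. For probabilities on $\Omega$, $\mu\le\nu$ means that $\int h\,d\mu\le\int h\,d\nu$ for every bounded measurable increasing $h$. By Strassen's theorem \cite{Str}, \cite[Theorem 1]{KKO}, this holds if and only if $\mu$ and $\nu$ are the marginals of a probability on $\Delta$.

We write $(\eta_t)\le_{st}(\xi_t)$ when $\mu\cT_1(t)\le\nu\cT_2(t)$ for all $\mu\le\nu$ and $t\ge0$, and call $(\eta_t)$ \emph{attractive} when $(\eta_t)\le_{st}(\eta_t)$. An \emph{OMC} is a Markov process on $\Omega\times\Omega$ whose components have the laws of the two given processes and which, if started in $\Delta$, is almost surely in $\Delta$ at each later time.

\section{Main result}\label{sec:main}

Given $\eta\le\xi$ and $x\in\cS$, the changes that are dangerous at $x$ form the sets
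\[
R_1^x=\{a\in C^x:\eta_a(x)>\xi(x)\},\qquad R_2^x=\{b\in C^x:\xi_b(x)<\eta(x)\}.
\]
For $D_1\subseteq R_1^x$ and $D_2\subseteq R_2^x$, the possible partners are
\[
D_1^\uparrow=\{b\in C^x:\eta_a\le\xi_b\text{ for some }a\in D_1\},\qquad
D_2^\downarrow=\{a\in C^x:\eta_a\le\xi_b\text{ for some }b\in D_2\}.
\]
The conditions on the rates are
\begin{align}
\sum_{a\in D_1}c_a^1(\eta)&\le\sum_{b\in D_1^\uparrow}c_b^2(\xi)\qquad\text{for all }D_1\subseteq R_1^x,\label{eq:c1}\\
\sum_{b\in D_2}c_b^2(\xi)&\le\sum_{a\in D_2^\downarrow}c_a^1(\eta)\qquad\text{for all }D_2\subseteq R_2^x.\label{eq:c2}
\end{align}

\begin{rem}
A change of rate zero contributes to neither side, and deleting it from $D_1$ or $D_2$ can only reduce the right-hand side. It is therefore immaterial whether jumps between non-neighbours, or changes leading out of $\Omega$, are included in the sets above. So \eqref{eq:c1} and \eqref{eq:c2} are exactly the conditions of \cite{GLS}.
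\end{rem}

\begin{theorem}[{\cite[Theorem 2.1]{GLS}}]\label{thm:main}
For two IPS with generators \eqref{eq:gen}, the following are equivalent.
\begin{enumerate}
\item[(a)] $(\eta_t)\le_{st}(\xi_t)$.
\item[(b)] Inequalities \eqref{eq:c1} and \eqref{eq:c2} hold at every site $x$, for every pair $\eta\le\xi$.
\item[(c)] The two processes admit an OMC.
\end{enumerate}
\end{theorem}

\begin{proof}
To see that (c) implies (a), start the OMC from a probability on $\Delta$ with marginals $\mu\le\nu$. That (b) implies (c) is Proposition \ref{prop:omc} below.

Assume (a), and fix $\eta\le\xi$, $x\in\cS$ and $D_1\subseteq R_1^x$. Let $h(\zeta)=1$ if there is $a\in D_1$ with $\eta_a\le\zeta$ on $\cV(x)$, and $h(\zeta)=0$ otherwise. This function is local and increasing, and $h(\eta)=h(\xi)=0$. Dividing $\cT_1(t)h(\eta)\le\cT_2(t)h(\xi)$ by $t$ and letting $t\to0$, we get
\[
\sum_{a\in D_1}c_a^1(\eta)\le\cL_1h(\eta)\le\cL_2h(\xi)=\sum_{b\in C}c_b^2(\xi)h(\xi_b).
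\]
If $h(\xi_b)=1$, then $\eta_a\le\xi_b$ on $\cV(x)$ for some $a\in D_1$. This forces $\xi_b(x)>\xi(x)$, so $b\in C^x$. Neither $a$ nor $b$ acts outside $\cV(x)$, so $\eta_a\le\xi_b$ everywhere and $b\in D_1^\uparrow$. This proves \eqref{eq:c1}. For \eqref{eq:c2}, apply the same argument, with the processes interchanged, to the decreasing function which equals $1$ when $\zeta\le\xi_b$ on $\cV(x)$ for some $b\in D_2$, and $0$ otherwise.
\end{proof}

Taking the two processes equal gives the criterion for attractiveness of \cite{GLS}.

\begin{coro}
An IPS of the above type, with rates $c_a$, is attractive if and only if \textup{(b)} holds with $c_a^1=c_a^2=c_a$.
\end{coro}

\section{Network flow}\label{sec:flow}

A \emph{flow problem} consists of two countable sets $A,B$, a set of arcs $E\subseteq A\times B$, and capacities $\alpha:A\to[0,\infty)$, $\beta:B\to[0,\infty)$. A set written in place of an argument indicates summation over that set. A \emph{flow} is a function $f:A\times B\to[0,\infty)$, vanishing outside $E$, whose row and column sums satisfy
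\[
f(a,B)\le\alpha(a),\qquad f(A,b)\le\beta(b).
\]
A row $a$ or a column $b$ is \emph{saturated} if equality holds there. For $D\subseteq A$, let $E(D)$ be the set of those $b\in B$ joined by an arc to some element of $D$.

\subsection{Augmentation}

\begin{lem}\label{lem:aug}
Suppose that $\alpha(A)$ and $\beta(B)$ are finite and that $\alpha(D)\le\beta(E(D))$ for all $D\subseteq A$. Then, for every flow $r$, there is a flow $p$ which saturates all rows and satisfies $p(A,b)\ge r(A,b)$ for all $b\in B$.
\end{lem}

\begin{proof}
The flows whose column sums are at least those of $r$ form a non-empty closed bounded subset of $\ell^1(A\times B)$. This set is compact, since the mass of a flow outside $A_0\times B_0$ is at most $\alpha(A\setminus A_0)+\beta(B\setminus B_0)$. Let $p$ be an element of largest total mass, and suppose that some row $a_0$ is not saturated.

Let $D$ be the set of endpoints $a_n$ of all sequences $a_0,b_1,a_1,\dots,b_n,a_n$, $n\ge0$, such that $(a_{i-1},b_i)\in E$ and $p(a_i,b_i)>0$ for $1\le i\le n$. Take $b\in E(D)$, and such a sequence with $(a_n,b)\in E$. By the definition of $D$, $p(a,b)>0$ implies $a\in D$. Moreover, $b$ is saturated. Otherwise, put $b_{n+1}=b$, add $\varepsilon$ to $p(a_{i-1},b_i)$ for $1\le i\le n+1$, and subtract $\varepsilon$ from $p(a_i,b_i)$ for $1\le i\le n$. The sums of row $a_0$ and column $b$ grow by $\varepsilon$ and all other sums are unchanged, which for small $\varepsilon>0$ contradicts the choice of $p$. Since $a_0\in D$, we conclude that
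\[
\beta(E(D))=p(A,E(D))=p(D,E(D))\le p(D,B)<\alpha(D),
\]
contrary to the hypothesis.
\end{proof}

\subsection{The flow between the two processes}

From now on we assume (b). For $\eta\le\xi$, consider the flow problem $P$ given by
\[
A=B=C,\qquad E=\{(a,b):\eta_a\le\xi_b\},\qquad\alpha(a)=c_a^1(\eta),\qquad\beta(b)=c_b^2(\xi).
\]
The sets of all dangerous changes are
\[
R_1=\bigcup_xR_1^x=\{a:\eta_a\not\le\xi\},\qquad R_2=\bigcup_xR_2^x=\{b:\eta\not\le\xi_b\}.
\]
Note that $R_1^x\subseteq C_+^x$ and $R_2^x\subseteq C_-^x$. Comparing $\eta_a$ and $\xi_b$ at $x$ shows that, for $(a,b)\in E$,
\begin{equation}\label{eq:key}
a\in R_1^x\ \Longrightarrow\ b\in C_+^x,\qquad\qquad b\in R_2^x\ \Longrightarrow\ a\in C_-^x .
\end{equation}

\begin{prop}\label{prop:flow}
$P$ has a flow $f$ which saturates every row in $R_1$ and every column in $R_2$.
\end{prop}

\begin{proof}
\emph{Step 1: the columns.} For each site $y$, restrict $P$ to the block $C_-^y\times R_2^y$. The total capacities are finite by \eqref{eq:bound}. By \eqref{eq:key}, condition \eqref{eq:c2} is the hypothesis of Lemma \ref{lem:aug} with rows and columns interchanged. Starting from the zero flow, we obtain a flow $q^y$ on this block which saturates its columns. Different blocks share no row and no column. Hence $q=\sum_yq^y$ is a flow for $P$, and it saturates every column in $R_2$.

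\emph{Step 2: the rows.} For each site $x$, restrict $P$ to the block $R_1^x\times C_+^x$. Now \eqref{eq:c1} is the hypothesis of Lemma \ref{lem:aug}. Apply the lemma with $r$ equal to the restriction of $q$ to this block, and call the result $p^x$. Again different blocks share no row and no column, so $p=\sum_xp^x$ is a flow for $P$. It saturates the rows in $R_1$ and vanishes on all other rows. By \eqref{eq:key}, these blocks contain all the mass that $q$ puts on the rows in $R_1$. Therefore
\begin{equation}\label{eq:gain}
p(C,b)\ge q(R_1,b)\qquad\text{for all }b\in C.
\end{equation}

\emph{Step 3: filling up.} Let $q'(a,b)=q(a,b)\one_{\{a\notin R_1\}}$. For $b\in R_2$, Step 1 and \eqref{eq:gain} give
\[
p(C,b)\le\beta(b)=q(R_1,b)+q'(C,b)\le p(C,b)+q'(C,b).
\]
So there is a least $\theta_b\in[0,1]$ with $p(C,b)+\theta_b\,q'(C,b)=\beta(b)$. Put $\theta_b=0$ for $b\notin R_2$, and define
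\begin{equation}\label{eq:f}
f(a,b)=p(a,b)+\theta_b\,q'(a,b).
\end{equation}
A row of $f$ equals the row of $p$ if $a\in R_1$, and is bounded by the row of $q$ otherwise. A column of $f$ has sum $\beta(b)$ if $b\in R_2$, and equals the column of $p$ otherwise. Thus $f$ is a flow with the required properties.
\end{proof}

In Steps 1 and 2 we fix once and for all, for each possible input to Lemma \ref{lem:aug}, one of its outputs. Then $f=f_{\eta,\xi}$ is a function of $(\eta,\xi)\in\Delta$. Let $\cU_n(z)$ be the union of the sets $\cU(w)$ over all $w$ reachable from $z$ in at most $n$ steps between neighbours. For fixed $n$, these sets have uniformly bounded cardinality.

\begin{lem}\label{lem:local}
$f_{\eta,\xi}(a,b)=0$ unless $a$ and $b$ modify a common site. If $a$ or $b$ belongs to $C^z$, then $f_{\eta,\xi}(a,b)$ depends only on the restriction of $(\eta,\xi)$ to $\cU_3(z)$.
\end{lem}

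\begin{proof}
For $a,b\in C^y$, the relations $\eta_a\le\xi_b$, $a\in R_1$ and $b\in R_2$ are decided on $\cV(y)$, and the capacities are determined on $\cU(y)$. Hence $q^y$ is determined on $\cU_0(y)$. The input for $p^x$ also involves the $q^y$ with $y\in\cV(x)$, so $p^x$ is determined on $\cU_1(x)$. For $b\in C_-^y$, the number $\theta_b$ involves $q^y$ and the $p^x$ with $x\in\cV(y)$, so it is determined on $\cU_2(y)$. Finally, the first term of \eqref{eq:f} vanishes unless $a$ and $b$ raise the same site $x$, and the second vanishes unless they lower the same site $y$. If $a$ or $b$ modifies $z$, such sites $x,y$ lie in $\cV(z)$.
\end{proof}

\section{Construction of the coupling}\label{sec:coupling}

An OMC must be defined on all of $\Omega\times\Omega$. For $(\eta,\xi)\notin\Delta$ we set
\[
f_{\eta,\xi}(a,b)=f_{\eta\wedge\xi,\,\xi}(a,b)\,\one_{\{c_a^1(\eta\wedge\xi)=c_a^1(\eta)\}},
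\]
where $\wedge$ is the site-wise minimum. This formula is trivially true on $\Delta$ as well. Hence Lemma \ref{lem:local}, and the bounds $f_{\eta,\xi}(a,C)\le c_a^1(\eta)$ and $f_{\eta,\xi}(C,b)\le c_b^2(\xi)$, hold for all pairs.

\begin{defn}
For a local function $g$ on $\Omega\times\Omega$, let
\begin{align*}
\cL_cg(\eta,\xi)={}&\sum_{a,b\in C}f_{\eta,\xi}(a,b)\big(g(\eta_a,\xi_b)-g(\eta,\xi)\big)\\
&+\sum_{a\in C}\big(c_a^1(\eta)-f_{\eta,\xi}(a,C)\big)\big(g(\eta_a,\xi)-g(\eta,\xi)\big)\\
&+\sum_{b\in C}\big(c_b^2(\xi)-f_{\eta,\xi}(C,b)\big)\big(g(\eta,\xi_b)-g(\eta,\xi)\big).
\end{align*}
\end{defn}

\begin{prop}\label{prop:omc}
Under \textup{(b)}, $\cL_c$ generates an OMC of $(\eta_t)$ and $(\xi_t)$.
\end{prop}

\begin{proof}
All rates are non-negative, and the moves modifying $z$ have total rate at most $\sum_{a\in C^z}(c_a^1(\eta)+c_a^2(\xi))$. By \eqref{eq:bound} and Lemma \ref{lem:local}, $\cL_c$ is local, with $N(z)=\cU_3(z)$. It therefore generates a Markov process, whose semigroup $\cT_c$ satisfies \eqref{eq:series}.

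Let $\pi_1,\pi_2$ be the projections of $\Omega\times\Omega$ onto its factors. For local $h$, the terms containing $f$ cancel in $\cL_c(h\circ\pi_i)$, leaving $(\cL_ih)\circ\pi_i$. By \eqref{eq:series},
\[
\cT_c(t)(h\circ\pi_i)=(\cT_i(t)h)\circ\pi_i
\]
for all $t$ in an interval $[0,t_0)$ which does not depend on $h$. The identity extends to bounded measurable $h$, because local functions determine a measure, and then to all $t$ by the semigroup property. So the components have the required laws.

From a state in $\Delta$, a joint move has positive rate only if $\eta_a\le\xi_b$. By Proposition \ref{prop:flow}, a move of one component alone has positive rate only if it is not dangerous. Thus no move leaves $\Delta$, and $\cL_cg$ vanishes on $\Delta$ whenever $g$ does. Applying \eqref{eq:series} to $g=\one_{\{\eta(x)>\xi(x)\}}$, for each $x\in\cS$, shows that the process started in $\Delta$ is almost surely in $\Delta$ at any time $t<t_0$. The Markov property extends this to all $t$.
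\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{rem}
Proposition \ref{prop:flow} needs only (b) and the finiteness of $\sum_{a\in C^x}(c_a^1(\eta)+c_a^2(\xi))$ at each site. The coupling rates are therefore also defined for jumps of unbounded range, as in \cite[Remark 2]{GLS}. The uniform bounds serve only to pass between rates and processes.
\end{rem}

\section{Example}\label{sec:example}

We illustrate the three steps at a single pair of configurations. Take two neighbouring sites $y,x$, write configurations as $(\zeta(y),\zeta(x))$, and let $\eta=\xi=(2,0)$. Suppose that each process has three changes of positive rate at this pair, all of rate $1$, with outcomes
\[
\eta_{a_0}=(0,0),\quad\eta_{a_1}=(1,1),\quad\eta_{a_2}=(0,2);\qquad
\xi_{b_1}=(1,1),\quad\xi_{b_2}=(1,2),\quad\xi_{b_3}=(2,1).
\]
Here $b_2$ is a non-conservative jump. The dangerous changes are $a_1,a_2$ and $b_1,b_2$. Each of $a_0,a_1$ can be paired with any $b_j$, whereas $a_2$ can be paired only with $b_2$. Conditions \eqref{eq:c1} and \eqref{eq:c2} hold at this pair.

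In Step 1 we may take $q(a_0,b_1)=q(a_1,b_2)=1$. Step 2 then starts from $r(a_1,b_2)=1$, with $a_2$ unsaturated. For any $s\in[0,1]$, we may augment by $s$ along $a_2,b_2,a_1,b_1$ and by $1-s$ along $a_2,b_2,a_1,b_3$. This gives
\[
p(a_2,b_2)=1,\qquad p(a_1,b_1)=s,\qquad p(a_1,b_3)=1-s .
\]
Step 3 fills column $b_1$ by setting $f(a_0,b_1)=\theta_{b_1}=1-s$. The changes $a_0$ and $b_3$, which are not dangerous, each occur alone at rate $s$.

The example also shows why Step 2 must start from $q$. Step 1 could equally have produced $q(a_1,b_1)=q(a_2,b_2)=1$, in which case $q'=0$. The flow $p(a_1,b_3)=p(a_2,b_2)=1$ saturates the dangerous rows, but it would leave $b_1$ without a partner. Inequality \eqref{eq:gain} excludes this choice.

\end{document}
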